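\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\w}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[NLS--KdV on the half-line: the sharp range]{The Sharp Range of Local Well-Posedness for the Schr\"odinger--Korteweg--de Vries System on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
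\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small \textbf{Abstract.} We determine the indices $(s,k)$ for which the Schr\"odinger--Korteweg--de Vries system on the right or left half-line has a smooth local flow in $H^s\times H^k$, with boundary data of the natural regularity. We leave aside the finitely many lines on which a trace exponent is a half-integer. The indices form the closed polygon $s\ge0$, $-\frac34\le k\le\min\{4s,s+2\}$, $6s\le4k+13$, where $s\ge0$ is dropped if the cubic term is absent. The data may be of any size. The last inequality has no counterpart on the line and makes the region bounded. We show that its failure causes norm inflation.}
\end{minipage}
\end{center}

\section{\textbf{Introduction}}

The Schr\"odinger--Korteweg--de Vries (NLS--KdV) system
\begin{equation}\label{SK}
\begin{cases}
iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\\
v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x,
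\end{cases}\qquad \alpha,\beta,\gamma\in\R,
\end{equation}
couples a complex short wave $u$ to a real long wave $v$. For data in $H^s(\R)\times H^k(\R)$ the local theory developed as follows.
\begin{itemize}
\item Corcho and Linares \cite{CL}, improving on Bekiranov, Ogawa and Ponce \cite{BOP}, reached $L^2\times H^{-3/4+}$. Guo and Wang \cite{GW} reached $L^2\times H^{-3/4}$.
\item Wu \cite{W} covered $k>-\frac34$, $s-2<k<\min\{4s,s+1\}$, with $s\ge0$ if $\beta\ne0$.
\item Correia, Linares and Silva \cite{CLS} and Ban, Chen and Zhang \cite{BCZ1,BCZ2} widened this strip by normal forms. The sharp range for iteration methods is $\max\{-\frac34,s-3\}\le k\le\min\{4s,s+2\}$, with $s\ge0$ if $\beta\neq0$. Its boundary is included in \cite{BCZ1,BCZ2}.
\end{itemize}
We find the corresponding range on the half-line. It is not the same.

\subsection{The model on the half-line}
Let $\Omega$ be $\R^+$ or $\R^-$. The initial-boundary value problem (IBVP) consists of \eqref{SK} on $\Omega\times(0,T)$ and
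\begin{equation}\label{data}
(u,v)|_{t=0}=(u_0,v_0),\qquad u(0,t)=f(t),\quad v(0,t)=g(t),\quad v_x(0,t)=h(t).
\end{equation}
The last condition is imposed only on $\R^-$ (see \cite{H}). All statements involving $h$ are to be ignored on $\R^+$. The following results are known.
\begin{itemize}
\item Cavalcante and Corcho \cite{CC} treated both half-lines in subregions of $0\le s<1$, $-\frac34<k<\frac32$, with $s<\frac12$ if $\beta\ne0$. They need small KdV data when $k>\frac12$, and on $\R^-$ also when $k<0$. Further results, including the energy space, are in \cite{CC2,HY}.
\item Compaan, Shin and Tzirakis \cite{CST} have the widest range we know of. On $\R^+$ they obtain Wu's region intersected with $s<\frac52$, $k<\frac72$, $s,k\ne\frac12$, together with uniqueness.
\item For the single KdV equation on $\R^+$, Cavalcante \cite{C} recently reached $H^{-3/4}$.
\end{itemize}

\subsection{Spaces for the initial and boundary data}
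Sobolev spaces on intervals are spaces of restrictions. Throughout,
\[
a=\frac{2s+1}4,\qquad c=\frac{k+1}3 .
\]
As in the works above, the data $D=(u_0,v_0,f,g,h)$, with $v_0,g,h$ real, belong to
\[
\Hc^{s,k}=H^s(\Omega)\times H^k(\Omega)\times H^a(\R^+)\times H^c(\R^+)\times H^{c-1/3}(\R^+).
\]
Let $u_0^{[j]},v_0^{[j]}$ be the differential polynomials in $u_0,\bar u_0,v_0$ that \eqref{SK} gives for $\partial_t^ju,\partial_t^jv$ at $t=0$. We call $D$ \emph{compatible} if, for integers $j\geq0$,
\begin{equation}\label{compat}
\begin{gathered}
f^{(j)}(0)=u_0^{[j]}(0)\quad(j<a-\tfrac12),\qquad g^{(j)}(0)=v_0^{[j]}(0)\quad(j<c-\tfrac12),\\
h^{(j)}(0)=\partial_xv_0^{[j]}(0)\quad(j<c-\tfrac56).
\end{gathered}
\end{equation}
Section \ref{corner} shows that these values exist in our range. The pair $(s,k)$ is \emph{exceptional} if $a-\frac12$, $c-\frac12$ or (on $\R^-$) $c-\frac56$ is a nonnegative integer.

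\subsection{Main results}
Put $s_\beta=0$ if $\beta\ne0$ and $s_\beta=-\frac3{16}$ if $\beta=0$, and let
\[
\Pc_\beta=\big\{(s,k):\ s\ge s_\beta,\quad -\tfrac34\le k\le\min\{4s,s+2\},\quad 6s\le4k+13\big\}.
\]
For $\beta\ne0$ this is the pentagon with vertices $(0,-\frac34)$, $(0,0)$, $(\frac23,\frac83)$, $(\frac{21}2,\frac{25}2)$, $(\frac53,-\frac34)$. For $\beta=0$ the first two vertices are replaced by $(-\frac3{16},-\frac34)$.

\begin{theorem}[\textbf{Local theory on both half-lines}]\label{main}
Let $(s,k)\in\Pc_\beta$ be nonexceptional. For every $R>0$ there is $T>0$ such that, for all compatible $D$ with $\|D\|_{\Hc^{s,k}}<R$, the IBVP \eqref{SK}--\eqref{data} has a distributional solution with
\[
(u,v)\in C\big([0,T];H^s(\Omega)\times H^k(\Omega)\big),\qquad
(u,v,v_x)\in C\big(\overline\Omega;(H^a\times H^c\times H^{c-1/3})(0,T)\big).
\]
The solution is unique among restrictions of elements of the space $Z$ of Section \ref{spaces}. The solution map is the restriction to compatible data of a Lipschitz, real-analytic map on the ball $\|D\|_{\Hc^{s,k}}<R$.
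\end{theorem}

By \emph{test data} we mean $u_0,v_0\in C_c^\infty(\Omega)$ and $f,g,h\in C_c^\infty(\R^+)$. They are compatible to all orders. Fix $0<T\le\frac14$. If $D$ is small in $\Hc^{s_\beta,-3/4}$, the solution exists on $[0,T]$ and is a series $z[D]=\sum_{n\ge1}z^{(n)}[D]$ of homogeneous terms (Section \ref{ill}).

\begin{theorem}[\textbf{Sharpness}]\label{sharp}
Let $\alpha\gamma\ne0$ and $(s,k)\notin\Pc_\beta$.
\begin{enumerate}
\item[(a)] For $n=2$ or $n=3$, the term $z^{(n)}[D]$ is unbounded in $C([0,T];H^s(\Omega)\times H^k(\Omega))$ as $D$ ranges over test data in the unit ball of $\Hc^{s,k}$. Hence the solution map is not $C^3$ at the origin.
\item[(b)] If $s\ge s_\beta$ and $k\ge-\frac34$, there are test data $D_j\to0$ in $\Hc^{s,k}$ such that $\|z[D_j](T)\|_{H^s(\Omega)\times H^k(\Omega)}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
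\fill[gray!20](0,-0.75)--(0,0)--(0.667,2.667)--(10.5,12.5)--(1.667,-0.75)--cycle;
\fill[gray!65](0,-0.75)--(0,0)--(0.333,1.333)--(2.5,3.5)--(2.5,0.5)--(1.25,-0.75)--cycle;
\draw[thick](0,-0.75)--(0,0)--(0.667,2.667)--(10.5,12.5)--(1.667,-0.75)--cycle;
\draw[dashed](1.667,-0.75)--(2.25,-0.75)--(13,10) (10.5,12.5)--(11.5,13.5);
\draw[->](-1,0)--(13.5,0) node[below]{$s$};
\draw[->](0,-1.5)--(0,13.5) node[left]{$k$};
\node[right] at (10.5,12.3){\scriptsize$(\frac{21}2,\frac{25}2)$};
\node[rotate=45] at (4.6,7.5){\scriptsize$k=s+2$};
\node[rotate=56] at (8,7.6){\scriptsize$6s=4k+13$};
\end{tikzpicture}
\caption{\small The polygon $\Pc_\beta$ for $\beta\ne0$. The dark part is the range of \cite{CST} on $\R^+$. The dashed lines bound the range on $\R$.}
\end{figure}

\begin{remark}
The inequality $6s\le4k+13$ says that $a-1\le c$. At $x=0$ the first equation reads $u_{xx}=\alpha fg+\beta|f|^2f-if'$. Schr\"odinger waves of regularity $s$ have $u_{xx}(0,\cdot)\in H^{a-1}$, whereas $fg$ need only lie in $H^c$. In particular the IBVP is ill-posed in $H^s\times H^s$ for every $s>\frac{13}2$. The strict inequality occurs in \cite{CST} as a sufficient condition for one trace estimate. To our knowledge, its necessity is new.
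\end{remark}

\begin{remark}
We do not treat exceptional pairs, where \eqref{compat} would have to be supplemented by an integral condition \cite{LM}. For $s<s_\beta$ or $k<-\frac34$ we exclude only a smooth flow. A merely continuous one is conceivable, as for KdV on the line \cite{KV}.
\end{remark}

\subsection{Comments on uniqueness}
We prove uniqueness in the largest of our spaces, the one with indices $(s_\beta,-\frac34)$. The solution therefore depends neither on $(s,k)$ nor on any choice of extension. Unconditional uniqueness is not claimed.

\subsection{About the technique}
The boundary operators are the Laplace transform formulas of Bona, Sun and Zhang \cite{BSZ}. We extend them across $x=0$ as in \cite{ET}, with vanishing moments as in \cite{CST,C}. The endpoint $k=-\frac34$ uses ideas of Guo \cite{G} and Kishimoto \cite{K}: Besov-type Bourgain norms and, from \cite{G}, an $L^2_xL^\infty_t$ norm at low frequency. We weaken the sum over modulations to reach $k=4s$, much as $V^2$ is used in \cite{BCZ1,BCZ2}. In place of normal forms we modify the weights away from the dispersion curves, in the spirit of \cite{BT}.

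Three further devices complete the argument. First, the time regularity is carried by an $L^2_\tau L^1_\xi$ norm, so that the nonresonant trace estimates become one-dimensional product estimates. Second, a time cutoff is combined with a finite difference in time. This gains a power of $T$ at high regularity, for large data. Third, Markov's polynomial inequality turns the unboundedness of $z^{(2)}$ into norm inflation.

\subsection{Structure of the paper}
Section 2 introduces the spaces and some elementary estimates. Sections 3 and 4 treat the linear boundary problems and the Duhamel operator. The nonlinear estimates are in Section 5, and the theorems are proved in Section 6.

\section{\textbf{Preliminaries}}

We write $\la x=1+|x|$ and fix $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. For $z=(u,v)$, system \eqref{SK} is $z_t=\Lc z+\N(z)$, where
\[
\Lc=(i\partial_x^2,-\partial_x^3),\qquad \N(z)=\big(-i\alpha uv-i\beta|u|^2u,\ \partial_x(\gamma|u|^2-\tfrac12v^2)\big).
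\]
We set $\tr z=(u,v,v_x)|_{x=0}$. Until Section \ref{ill}, $(s,k)\in\Pc_\beta$ and $d=k-s$. Checking the vertices gives
\begin{equation}\label{ineq}
\begin{gathered}
-\tfrac{29}{12}\le d\le2,\qquad k-2s\le\tfrac43,\qquad \tfrac5{32}\le a\le\tfrac{11}2,\qquad \tfrac1{12}\le c\le\tfrac92,\\
a-1\le c,\qquad c-\tfrac23<\min\{a,2a-\tfrac12\}.
\end{gathered}
\end{equation}

\subsection{Function spaces}\label{spaces}
For a function of Schr\"odinger type put $m=2$ and $\sigma=\tau+\xi^2$. For one of KdV type put $m=3$ and $\sigma=\tau-\xi^3$. Functions of $(\xi,\tau)$ act as Fourier multipliers. For dyadic $N,L\ge1$, the operator $P_N$ restricts $\hat w$ to $N\le\la\xi<2N$, and $w_{N,L}$ is the further restriction to $L\le\la\sigma<2L$.

Let $W=\{|\sigma|\le\frac12|\xi|^m\}$. On $W$ we have $\la\tau\sim\la\xi^m$, and off $W$ we have $\la\sigma\sim\la\tau+\la\xi^m$. With $\Lambda=|\tau|+\la\xi^2$, define
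\[
\nu=\big(\Lambda/\la\xi^2\big)^{\rho},\qquad \mu=\min\big\{1,\Lambda/\la\xi^3\big\}^{\delta},
\]
where the exponents depend on the regime:
\[
\begin{array}{llll}
\text{(I)}& d\le-2 &(\text{so } s\ge\frac54):&(\rho,\delta)=(0,-\frac9{20}),\\[2pt]
\text{(II)}& -2<d<1:&&(\rho,\delta)=(0,0),\\[2pt]
\text{(III)}& d\ge1&(\text{so } s\ge\frac13,\ k\ge\frac43):&(\rho,\delta)=(\frac34,\frac54).
\end{array}
\]
We have $\mu\sim1$ unless $|\tau|\le|\xi|^3/10$, and in that case $\la\sigma\sim\la\xi^3$. Moreover $\mu\lesssim\la\xi^{9/20}$ and $\la\xi^k\mu\gtrsim\la\xi^{k'}$. Here $k'=k$ in (I) and (II), and $k'=k-\frac54$ in (III), so $k'\ge-\frac34$.

For a small $\eps=\eps(s,k)>0$ define
\begin{gather*}
\|w\|_X^2=\sum_NN^{2s}\Big(\sum_LL^{1/2}\|\nu w_{N,L}\|_2\Big)^2,\qquad
\|w\|_Y^2=\sum_NN^{2k}\Big(\sum_LL^{1/2}\|\mu w_{N,L}\|_2\Big)^2,\\
\|w\|_{Y_*}^2=\sum_NN^{2k}\Big(\sup_LL^{1/2}\la{L/N^3}^{-\eps}\|\mu w_{N,L}\|_2\Big)^2,\\
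\|w\|_{\E^r}=\|\la\xi^r\hat w\|_{L^2_\xi L^1_\tau},\qquad
\|w\|_{\T^r}=\|\la\tau^r\hat w\|_{L^2_\tau L^1_\xi},\qquad
\|w\|_{\T^r_*}=\|w\|_{\T^r}+\|w_x\|_{\T^{r-1/3}}.
\end{gather*}
Here $X$ is of Schr\"odinger type and $Y,Y_*$ are of KdV type. We also need maximal function norms:
\begin{gather*}
\|w\|_{M_q}=\inf\{\|F\|_{L^q_xL^\infty_t}:\hat F\ge|\hat w|\},\\
\|w\|_{M'}=\|P_1w\|_{M_2},\qquad \|w\|_{M''}^2=\sum_{N\ge2}N^{-2}\|P_Nw\|_{M_4}^2.
\end{gather*}
All these norms are monotone in $|\hat w|$. With $v$ real, we work in the Banach spaces
\[
\K_0=Y_*\cap\E^k\cap M'\cap M'',\qquad Z_0=X\times\K_0,\qquad Z=(X\cap\T^a)\times(\K_0\cap\T^c_*).
\]
Finally, we set $\|v\|_\flat=\|v\|_{\K_0}$ if $k>-\frac34$, and
\[
\|v\|_\flat=\|\la\sigma^{-\eps/4}v\|_{Y_*}+\|v\|_{\E^k}+\|v\|_{M''}\qquad\text{if }k=-\tfrac34 .
\]

Since $\E^r\subset C_tH^r_x$, $\T^r\subset C_xH^r_t$ and $X\subset\E^s$, elements of $Z$ have the regularity stated in Theorem \ref{main}. They lie in $L^\infty_xL^2_t$, and $u\in L^\infty_xL^4_t$ if $s\ge0$. So the products in $\N(z)$ are ordinary pointwise products. Let $Z_*$ be the space $Z$ with indices $(s_\beta,-\frac34)$. We take $\eps(s,k)\le\eps(s_\beta,-\frac34)$, so that $Z\subset Z_*$.

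\begin{lemma}\label{emb}
For $w=w_{N,L}$ we have $\|w\|_{\E^0}\lesssim L^{1/2}\|w\|_2$. If $N=1$, then $\|w\|_{M_2}\lesssim L^{1/2}\|w\|_2$. If $N\ge2$, then
\begin{equation}\label{smooth}
\|w\|_{\T^0}\lesssim (L/N^{m-1})^{1/2}\|w\|_2,
\end{equation}
and, for KdV type,
\begin{equation}\label{max}
\|w\|_{M_4}\lesssim N^{1/4}\big(L^{1/2}\|w\|_2\big)^{1/2}\|w\|_{\E^0}^{1/2}.
\end{equation}
Consequently $Y\subset Y_*\cap M'\cap M''$, and $Y\subset\E^k$ in regimes (I) and (II). In all regimes,
\begin{equation}\label{onW}
\|1_Ww\|_{\T^a}\lesssim\|w\|_X,\qquad \|1_Ww\|_{\T^c_*}+\|1_Ww\|_{\E^k}\lesssim\|w\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
The first three bounds are Cauchy--Schwarz. For \eqref{max} we may assume $\hat w\ge0$. We use the estimate $\|e^{-t\partial_x^3}\phi\|_{L^4_xL^\infty_t}\lesssim\||\partial_x|^{1/4}\phi\|_2$ of \cite{KPV}. Put $G(t)=e^{t\partial_x^3}w(t)$ and divide the time axis into intervals $J$ of length $1/L$. By the fundamental theorem of calculus,
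\[
\|w\|_{L^4_xL^\infty_J}\lesssim N^{1/4}b_J,\qquad b_J=\sup_J\|G\|_2+\int_J\|G'\|_2 .
\]
The time frequencies of $G$ are $O(L)$. Hence $\sup_Jb_J\lesssim\|w\|_{\E^0}$ and $\sum_Jb_J^2\lesssim L\|w\|_2^2$. Summing fourth powers gives \eqref{max}. The remaining claims follow by summation. In \eqref{onW} one uses that the sets $W\cap\{\la\xi\sim N\}$ have boundedly overlapping projections on the $\tau$ axis.
\end{proof}

\subsection{Elementary estimates}
Young's inequality in the $L^1$ variable and the product rule in $H^r(\R)$ give
\begin{equation}\label{prod}
\|ww'\|_{\T^r}\lesssim\|w\|_{\T^{r_1}}\|w'\|_{\T^{r_2}}\quad\text{if } r_1+r_2>0,\ \ r\le\min\{r_1,r_2\},\ \ r<r_1+r_2-\tfrac12 .
\end{equation}
The same holds with $\E$ in place of $\T$. Using \eqref{prod} twice, a product of three elements of $\T^r$ with $r\ge\frac15$ lies in $\T^{r-7/8}$.

For $0\le\theta\le\frac18$ define $J^\theta F$ by $\widehat{J^\theta F}=\la\sigma^{\theta-1}|\hat F|$. Let $\Pi$ denote restriction to a region $\la\sigma\gtrsim\la\xi^m$, for instance the complement of $W$. On such a region $\la\tau\lesssim\la\sigma$, so
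\begin{equation}\label{ell}
\begin{gathered}
\|\Pi J^\theta F\|_{\T^r}\lesssim\|F\|_{\T^{r-1+\theta}},\qquad\text{and for KdV type}\qquad \|\Pi J^\theta F\|_{\T_*^r}\lesssim\|F\|_{\T^{r-1+\theta}},\\
\|\Pi J^\theta F_x\|_{\T^r_*}\lesssim\|F\|_{\T^{r-2/3+\theta}},\qquad \|\Pi J^\theta F_x\|_{\E^r}\lesssim\|F\|_{\E^{r-2+3\theta}}.
\end{gathered}
\end{equation}

The next lemma collects standard convolution bounds; compare \cite{T}. Consider three frequencies $(\xi_j,\tau_j)$, one of which is the sum of the other two. The corresponding signed sum of the $\sigma_j$ is a polynomial $\Phi$ in the $\xi_j$. For $\{i,j,l\}=\{1,2,3\}$, let $\Phi_l$ denote $\Phi$ as a function of $\xi_i$ with $\xi_l$ fixed.

\begin{lemma}\label{conv}
Let $F_j\ge0$ be supported in $\la{\xi_j}\sim N_j$, $\la{\sigma_j}\sim L_j$, with $\|F_j\|_2\le L_j^{-1/2}$. Let $I$ be the integral of $F_1F_2F_3$ over a set of such triples. Then
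\begin{enumerate}
\item[(i)] $I\lesssim N_{\min}^{1/2}(L_{\rm med}L_{\max})^{-1/2}$;
\item[(ii)] $I\lesssim(\Delta L_l)^{-1/2}$ if $|\Phi_l'|\ge\Delta$ on the set;
\item[(iii)] $I\lesssim L_l^{-1/2}$ if $\Phi_l$ is cubic with leading coefficient $\pm1$;
\item[(iv)] $I\lesssim L_l^{-1/2}(N_l\max\{L_i,L_j\})^{-1/4}$ if $\Phi=\pm3\xi_1\xi_2\xi_3$ and $N_l\ge2$.
\end{enumerate}
In (ii), $\Delta$ may depend on $\xi_l$, provided the factor $\Delta^{1/2}$ is put under the integral.
\end{lemma}

\begin{proof}
For (i), apply Young and Cauchy--Schwarz first in the $\tau_j$ and then in the $\xi_j$. For the other bounds let $L=\max\{L_i,L_j\}$. Cauchy--Schwarz bounds $I$ by $(L_1L_2L_3)^{-1/2}\sup|B|^{1/2}$, where $B$ is the set of admissible $(\xi_i,\tau_i)$ for fixed $(\xi_l,\tau_l)$. For each $\xi_i$, the variable $\tau_i$ ranges over a set of measure $O(\min\{L_i,L_j\})$. Also $\Phi_l(\xi_i)$ lies in an interval of length $O(L)$. This confines $\xi_i$ to a set of measure $O(L/\Delta)$, $O(L^{1/3})$ and $O((L/N_l)^{1/2})$ in the three cases.
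\end{proof}

On the boundary of $\Pc_\beta$ some estimates gain no power of $T$. They have a triangular structure, which the following lemma exploits.

\begin{lemma}\label{fix}
Let $0=p_0\le p_1\le p_2\le p_3$ be seminorms, with $p_3$ a complete norm. Let $Q_T$ be polynomial maps with $Q_T(0)=0$. Suppose that, on each ball $p_3\le A$ and for $j=1,2,3$,
\begin{equation}\label{tri}
p_j\big(Q_T(z)-Q_T(z')\big)\le C\big(R+p_{j-1}(z)+p_{j-1}(z')\big)p_{j-1}(z-z')+C_{A,R}T^\theta p_3(z-z'),
\end{equation}
where $\theta>0$. If $p_3(z^0)\le R$ and $T\le T(R)$, then $z\mapsto z^0+Q_T(z)$ is a contraction, in an equivalent norm, of a closed bounded set containing the ball $p_3\le R$. The set depends only on $R$, and the fixed point is interior to it.
\end{lemma}

\begin{proof}
Put $R_0=0$ and $R_j=R+2+C(R+R_{j-1})R_{j-1}$. For small $T$ the set $\{p_j\le R_j,\ j=1,2,3\}$ is mapped into $\{p_j\le R_j-1\}$. In the norm $\sum_j\eta^jp_j$ the Lipschitz constant is $O_R(\eta+\eta^{-3}T^\theta)$. Choose $\eta$ small and then $T$ small.
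\end{proof}

By the implicit function theorem, the fixed point is analytic and Lipschitz in $z^0$ and in any bounded parameters on which $Q_T$ depends polynomially.

\section{\textbf{The Linear Problems on $\R^+$ and $\R^-$}}

\subsection{The free groups and the boundary operators}

\begin{lemma}\label{lin}
\begin{enumerate}
\item[(a)] $\|\psi(t)e^{t\Lc}z_0\|_Z\lesssim\|z_0\|_{H^s(\R)\times H^k(\R)}$.
\item[(b)] There is a linear operator $\B$, acting on $b=(f,g,h)\in(H^a\times H^c\times H^{c-1/3})(\R)$ with support in $[-2,2]$, such that $\|\psi\B b\|_Z\lesssim\|b\|$. The function $\B b$ solves $z_t=\Lc z$ on $\Omega\times\R$ and has boundary values $b$. If $b$ is supported in $t\ge t_0$, then $\B b=0$ on $\Omega\times(-\infty,t_0]$.
\end{enumerate}
The operator $\B$ acts on the two components separately.
\end{lemma}

\begin{proof}
(a) Each component has Fourier transform $\hat\psi(\sigma)\hat\phi(\xi)$, and $\mu,\nu\lesssim\la\sigma$. This gives the bounds in $X$, $Y$ and $\E^k$. The trace norms follow from \eqref{onW} on $W$, and from the decay of $\hat\psi$ off $W$.

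(b) By density we may take $b$ smooth. Let $\lambda=i\tau$, use principal branches, and put $r_\pm=e^{\pm i\pi/3}\lambda^{1/3}$. For $x\in\Omega$ define the Fourier transforms in time by
\begin{equation}\label{formula}
\begin{gathered}
\mathcal F_tu=\exp\big(-e^{-i\pi/4}\lambda^{1/2}|x|\big)\hat f,\qquad \mathcal F_tv=\exp(-\lambda^{1/3}x)\hat g\quad(\Omega=\R^+),\\
\mathcal F_tv=\frac{(\hat h-r_-\hat g)e^{r_+x}-(\hat h-r_+\hat g)e^{r_-x}}{r_+-r_-}\quad(\Omega=\R^-).
\end{gathered}
\end{equation}
The equations and the boundary values are immediate. The exponentials are holomorphic and bounded by $1$ for $\operatorname{Re}\lambda>0$, so a shift of contour gives the support property.

It remains to extend \eqref{formula} to all $x$. On each half of the $\tau$ axis, each term has the form $q(\tau)\exp(\zeta|\tau|^{1/m}x)$ with a constant $|\zeta|=1$. Here $|q|\lesssim|\hat f|$, or $|q|\lesssim|\hat g|+|\tau|^{-1/3}|\hat h|$. Write $r=s$ if $m=2$ and $r=k$ if $m=3$.

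If $\zeta$ is imaginary, the substitution $\tau=-\xi^2$ or $\tau=\xi^3$ shows that the term is a free solution on $\R$. The square of the $H^r$ norm of its datum is $\lesssim\int\la\tau^{2r/m}|\tau|^{1-1/m}|q|^2\,d\tau\lesssim\|b\|^2$. So (a) applies.

Otherwise $e^{\zeta x}$ decays on $\Omega$. Extend it to a Schwartz function $E$ whose first $20$ moments vanish, and use $q(\tau)E(|\tau|^{1/m}x)$.

For $|\tau|\le1$, the norm of $\psi(t)e^{it\tau}E(|\tau|^{1/m}x)$ is $O(|\tau|^{-1/(2m)})$. This is integrable against $|q|$, because the support condition makes $\hat f,\hat g,\hat h$ locally bounded by $C\|b\|$.

For $|\tau|\sim K^m$ with $K\ge1$ dyadic, the $L^2$ norm of $q$ is $K^{-r-(m-1)/2}b_K$, where $\|b_K\|_{\ell^2}\lesssim\|b\|$. The part of the extension at frequency $N$ has modulation $O(\max\{N,K\}^m)$ and $L^2$ norm
\[
\lesssim K^{-r-m/2}b_K\,(N/K+K/N)^{-20}.
\]
On this part $\mu,\nu\lesssim(N/K+K/N)^2$. Schur's test gives the bounds in $X$, $Y$ and $\E^k$. The trace norms are bounded because the integral in $\xi$ of the transform, with weight $1+|\xi|/K$, is $O(|q(\tau)|)$.

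Finally, multiplication by $\psi$ is bounded on $Z$, by Lemma \ref{avg} below with $T=1$. We take the real part of the KdV component.
\end{proof}

\subsection{Uniqueness for the linear problems}

\begin{lemma}\label{uniq}
Let $z\in Z_*$ solve $z_t=\Lc z$ on $\Omega\times(t_0,t_1)$, with zero initial and boundary data. Then $z=0$ there.
\end{lemma}

\begin{proof}
Extend $z$ by zero to $t<t_0$, and convolve in time with a mollifier supported in $t>0$. The result solves the same equation for $t<t_1$. It is smooth in $t$ with values in a Sobolev space on $\Omega$, and hence, by the equation, with values in $H^\infty(\Omega)$. Its boundary values vanish, since $u,v\in C_xL^2_t$, $v_x\in C_xH^{-1/4}_t$, and multiplication by $1_{t>t_0}$ is bounded on $H^{-1/4}$. Integration by parts shows that its $L^2(\Omega)$ norm is nonincreasing, so it is zero.
\end{proof}

\section{\textbf{The Duhamel Operator}}

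For $0<T\le1$ define
\[
D_TF=\psi\Big(\frac t{2T}\Big)\int_{-\infty}^te^{(t-t')\Lc}\psi\Big(\frac{t'}T\Big)F(t')\,dt',\qquad \nabla_Tw(t)=w(t)-w(t-T).
\]
The function $D_TF$ is supported in $-2T\le t\le4T$, and $(\partial_t-\Lc)D_TF=\psi(t/T)F$ for $t<2T$. Put $\Theta_T(\tau)=T\la{T\tau}^{-20}$ and $\omega_T=\min\{1,T\la\sigma\}$. Define $A_T$ by
\[
\widehat{A_Tw}=\Theta_T*_\tau\big(\omega_T^{7/8}|\hat w|\big).
\]

\begin{lemma}\label{avg}
Uniformly in $T$, the operator $A_T$ is bounded for the norms $X$, $\K_0$ and $\flat$, and on $\T^r$ for $|r|<\frac12$. For $-\frac12<r\le6$, the operators $A_1$ and $A_T\nabla_T^6$ are bounded on $\T^r$.
\end{lemma}

\begin{proof}
The bound on $\E^k$ is Young's inequality. The bounds on $M'$ and $M''$ hold because convolution with $\Theta_T$ is multiplication by a bounded function of $t$. For $|r|<\frac12$ the weight $\la\tau^{2r}$ is in the Muckenhoupt class $A_2$, and convolution with $\Theta_T$ is dominated by the maximal function. For $0\le r\le6$ use
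\[
\la{\tau'}^r\min\{1,T|\tau|\}^6\lesssim\la\tau^r\la{T(\tau'-\tau)}^6 .
\]
For $A_1$ use $\la{\tau'}^r\le\la\tau^r\la{\tau'-\tau}^{|r|}$. It remains to treat the dyadic norms. We split $w$ at $|\sigma|=1/T$.

\emph{The part $|\sigma|\le1/T$.} Its image is $\lesssim\Theta_T(\sigma)e(\xi)$, where $e=\|\omega_T^{7/8}\hat w\|_{L^1_\tau}$. The mean of $\mu^2$ over each set $\la\sigma\sim L$ is $O(1)$, since $2\cdot\frac9{20}<1$. So the $Y$ norm of the image is $\lesssim\|w\|_{\E^k}$. Its $X$ norm at frequency $N$ is
\[
\lesssim N^s\la{1/(TN^2)}^\rho\sum_{L\lesssim1/T}(TL)^{7/8}L^{1/2}\|w_{N,L}\|_2 .
\]
This suffices, because $\la{1/(TN^2)}^\rho(TL)^{7/8}\lesssim\la{L/N^2}^\rho\sim\nu$.

\emph{The part $|\sigma|>1/T$.} In regime (III), for KdV type, first remove the portion where $\Lambda<1/(2T)$. There $TN^3\gtrsim1$, and the image is $\lesssim\Theta_T(\tau)e(\xi)$. Its $Y$ norm at frequency $N$ is $\lesssim(TN^3)^{1/2-5/4}\|P_Nw\|_{\E^k}$.

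On the rest we claim, with $\varpi=\nu$ or $\mu$, that
\[
\|\varpi(A_Tw_{N,L})_{N,L'}\|_2\lesssim\min\{1,(L/L')^2\}\,\|\varpi w_{N,L}\|_2 .
\]
If $\varpi=\nu$, or if $\varpi=\mu$ with $\delta>0$, then $\Lambda\gtrsim1/T$ on the support of $\hat w$. Hence $\varpi(\tau')\lesssim\varpi(\tau)\la{T(\tau'-\tau)}^2$, and Young's inequality applies. If $\varpi=\mu$ with $\delta\le0$, then $\mu^2$ is an $A_2$ weight in $\tau$, uniformly in $\xi$. In both cases the factor $(L/L')^2$ comes from the tail of $\Theta_T$, since $TL\gtrsim1$. The modulation weights in our norms grow at a rate between $L^{1/4}$ and $L^{1/2}$, so Schur's test finishes the proof.
\end{proof}

\begin{proposition}\label{duh}
For $0\le\theta\le\frac18$ we have $|\widehat{D_TF}|\lesssim T^\theta\widehat{A_TJ^\theta F}$. Consequently
\[
\|D_TF\|\lesssim T^\theta\|J^\theta F\|
\]
in the norms $X$, $\K_0$, $\flat$, and $\T^r$ with $|r|<\frac12$. The same holds for $D_T\nabla_T^6F$ in these norms and in $\T^a$ and $\T^c_*$.
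\end{proposition}

\begin{proof}
Fix $\xi$, conjugate by the group, and rescale to $T=1$. The image of $e^{i\sigma't}$ is
\[
e^{i\sigma't}\,\psi(t/2)\int_0^\infty\psi(t-r)e^{-i\sigma'r}\,dr .
\]
The factor multiplying $e^{i\sigma't}$ has compact support. After one integration by parts, all its derivatives are $O(\la{\sigma'}^{-1})$. Undoing the scaling,
\[
|\widehat{D_TF}|\lesssim\Theta_T*\big(\omega_T\la\sigma^{-1}|\hat F|\big).
\]
Now use $\omega_T\le T^\theta\la\sigma^\theta\omega_T^{7/8}$ and Lemma \ref{avg}.
\end{proof}

\section{\textbf{Nonlinear Estimates}}

\subsection{Statements}
The following estimates hold when $\eps>0$ and then $\theta>0$ are chosen small, depending on $(s,k)$. Put $\theta_1=\theta$ if $k<\min\{4s,s+2\}$, and $\theta_1=0$ otherwise.

\begin{proposition}\label{NS}
We have $\|J^\theta(uv)\|_X\lesssim\|u\|_X\|v\|_{\K_0}$. If $s\ge0$, then also
\[
\|J^\theta(u_1u_2\bar u_3)\|_X\lesssim\|u_1\|_X\|u_2\|_X\|u_3\|_X .
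\]
\end{proposition}

\begin{proposition}\label{NC}
$\|J^{\theta_1}\partial_x(u\bar u')\|_{\K_0}+\|1_WJ^{\theta_1}\partial_x(u\bar u')\|_{\T^c_*}\lesssim\|u\|_X\|u'\|_X$.
\end{proposition}

\begin{proposition}\label{NK}
There is a bilinear splitting $\partial_x(vv')=G+H$, obtained by dividing the domain of the convolution integral, such that
\[
\|J^\theta G\|_Y+\|J^\theta G\|_{\E^k}\lesssim\|v\|_{\K_0}\|v'\|_{\K_0}.
\]
If $k>-\frac34$, then $H=0$. If $k=-\frac34$, then $\hat H$ is supported in $\la\sigma\gtrsim\la\xi^3$, and
\[
\|J^0H\|_{\K_0}+\|J^\theta H\|_\flat\lesssim\|v\|_\flat\|v'\|_\flat .
\]
\end{proposition}

On $W$, the trace norms of the nonlinear terms are controlled by these propositions and \eqref{onW}. Elsewhere we use the next statement, which follows at once from \eqref{ineq}, \eqref{prod} and \eqref{ell}.

\begin{proposition}\label{NT}
We have
\begin{gather*}
\|\Pi J^\theta\partial_x(u\bar u')\|_{\T^c_*}\lesssim\|u\|_{\T^a}\|u'\|_{\T^a},\qquad
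\|\Pi J^\theta\partial_x(vv')\|_{\T^c_*}\lesssim\|v\|_{\T^c}\|v'\|_{\T^c},\\
\|\Pi J^\theta(u_1u_2\bar u_3)\|_{\T^a}\lesssim\textstyle\prod_j\|u_j\|_{\T^a}\qquad(s\ge0).
\end{gather*}
If $a<c+1$, then $\|\Pi J^\theta(uv)\|_{\T^a}\lesssim\|u\|_{\T^a}\|v\|_{\T^c}$. If $a=c+1$, then
\begin{equation}\label{critical}
\|\Pi J^0(uv)\|_{\T^a}\lesssim\|u\|_{\T^{a-\theta}}\|v\|_{\T^c}.
\end{equation}
\end{proposition}

\subsection{Dyadic reduction}\label{dyadic}
We may assume that all Fourier transforms are nonnegative. By duality, a dyadic quadratic interaction contributes at most $\w I$ to the $X$ or $Y$ norm of $J^0F$, times the norms of the input pieces. Here $I$ is as in Lemma \ref{conv}. The factor $\w$ is the output weight, $\la\xi^s\nu$ or $|\xi|\la\xi^k\mu$, divided by the input weights, $\la\xi^s\nu$ or $\la\xi^k\mu$.

Call an interaction \emph{good} if $\w I\lesssim(N_{\max}L_{\max})^{-\kappa}$ with $\kappa=\kappa(s,k)>0$. For small $\theta$ and $\eps$, good interactions remain summable when $J^0$ is replaced by $J^\theta$ and the KdV inputs are measured in $Y_*$.

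To show that an interaction is good, \emph{a negative power of $N_{\max}$ suffices}. Indeed, if $L_{\max}\gg N_{\max}^{C}$ with $C$ large, then $L_{\rm med}\sim L_{\max}$. In that case $I\lesssim N_{\max}^{1/2}L_{\max}^{-1}$ by (i), while $\w\lesssim N_{\max}^{C'}L_{\max}^{3/4}$ with $C'$ independent of $C$. In particular we may assume that $N_{\max}$ is large.

For the coupling terms, let the indices $1,2$ be of Schr\"odinger type and $3$ of KdV type, with $\xi=\xi_3=\xi_1-\xi_2$. Write $M=N_3$ and $N=\max\{N_1,N_2\}\gtrsim M$. Then
\begin{gather*}
\Phi=\sigma_1-\sigma_2-\sigma_3=\xi(\xi^2+\xi_1+\xi_2),\\
|\Phi_1'|=|3\xi^2+2\xi_2|,\qquad|\Phi_2'|=|3\xi^2+2\xi_1|,\qquad|\Phi_3'|=2|\xi| .
\end{gather*}
By (iii) we always have $I\lesssim1$. There are three cases.
\begin{enumerate}
\item[(A)] $N\gg M^2$. Then $N_1\sim N_2$ and $|\Phi_1'|\sim|\Phi_2'|\sim N$. If $M\ge2$, then $L_{\max}\gtrsim MN$. Apply (ii), with $L_l=L_{\max}$ if $M\ge2$ and with $l=1$ if $M=1$. This gives $I\lesssim M^{-1}N^{-1/2}$.
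\item[(B)] $N\sim M^2$. Again $N_1\sim N_2$. If $L_{\max}\gtrsim M^3$, then $I\lesssim M^{-3/2}$ by (ii) or (iii). If $L_{\max}\ll M^3$ (the \emph{resonant} case), then $|\xi^2+2\xi_j|\ll M^2$ for $j=1,2$. So $|\Phi_1'|\sim|\Phi_2'|\sim M^2$, and $I\lesssim M^{-1}\max\{L_1,L_2\}^{-1/2}$.
\item[(C)] $N\ll M^2$. Then $L_{\max}\gtrsim M^3$ and $|\Phi_1'|\sim|\Phi_2'|\sim M^2$. By (ii), $I\lesssim M^{-2}$ and $I\lesssim M^{-1}\max\{L_1,L_2\}^{-1/2}$.
\end{enumerate}

\subsection{Proof of Proposition \ref{NS}}
For $uv$ the output has index $1$. We show that every interaction is good.

Suppose first that $\nu_1\lesssim1$, so that $\w\lesssim N_1^sN_2^{-s}M^{-k'}$. In (A) we get $\w I\lesssim M^{-k'-1}N^{-1/2}$, and in (B) we get $\w I\lesssim M^{-k'-1}$. Both are good. In (C) we get $\w I\lesssim M^{|s|-k'-2}$, which is good in regimes (II) and (III).

Consider (C) in regime (I). If $N_1\lesssim N_2$, then $\w I\lesssim M^{-k-2}$. So let $N_2\ll N_1\sim M$. There are three possibilities.
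\begin{itemize}
\item If $L_{\rm med}\ge M^2$, then (i) gives $\w I\lesssim N_2^{1/2-s}M^{-d-5/2}$.
\item If $\max\{L_1,L_2\}=L_{\max}$, then $\w I\lesssim M^{-d-5/2}$.
\item Otherwise $L_1,L_2\le M^2$. Then $|\tau_3|\lesssim M^2$, so $\mu_3\sim M^{9/20}$ and $\w I\lesssim M^{-d-49/20}$.
\end{itemize}
All three are good, since $s\ge\frac54$ and $-d\le\frac{29}{12}<\frac{49}{20}$.

Now suppose $\nu_1\gg1$. Then we are in regime (III), and $\Lambda_1\sim L_1\gg N_1^2$. Let $L=\max\{L_2,L_3\}$. Since $|\Phi|\lesssim M^3+N_1^2$, we have $L_1\lesssim L+M^3$. Also $\mu_3^{-1}\lesssim\min\{M^{5/4},L^{5/12}\}$. Using $N_1^s\lesssim N_2^sM^s$ and (i),
\[
\w I\lesssim N_1^{-3/2}L_1^{3/4}M^{-d}\mu_3^{-1}\cdot N_1^{1/2}(L_1L)^{-1/2}\lesssim N_1^{-1}M^{3/4-d}\le N_1^{-1}M^{-1/4}.
\]
This is good.

For the cubic term let $\varpi=\la\xi^s\nu$. We claim that the output weight satisfies
\begin{equation}\label{cubic}
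\varpi\lesssim\la\sigma^{9/20}\varpi_1\varpi_2\varpi_3 .
\end{equation}
This is clear if $\nu\lesssim1$. Otherwise $s\ge\frac13$, $\la\sigma\sim|\tau|$ and $\varpi\sim\la\sigma^{9/20}\la\xi^{s-3/2}|\tau|^{3/10}$. We have $|\tau|^{3/10}\lesssim K^{3/5}\nu_1\nu_2\nu_3$, where $K=\max_j\la{\xi_j}$. Moreover $\la\xi^{s-3/2}K^{3/5}\lesssim\prod_j\la{\xi_j}^s$, because either $\la\xi\sim K$ or two of the $\la{\xi_j}$ are comparable to $K$. This proves \eqref{cubic}.

The Strichartz estimate $\|e^{it\partial_x^2}\phi\|_{L^6(\R^2)}\lesssim\|\phi\|_2$ and the Littlewood--Paley inequality give $\|\varpi u\|_6\lesssim\|u\|_X$. By \eqref{cubic} and H\"older's inequality, the cubic estimate follows for $\theta<\frac1{20}$.\qed

\subsection{Proof of Proposition \ref{NC}}
Now the output has index $3$, and
\[
\w\lesssim M^{k+1}\mu_3(N_1N_2)^{-s}(\nu_1\nu_2)^{-1}.
\]
In regime (I), the bound $I\lesssim1$ gives $\w I\lesssim N^{d+29/20}$, which is good. In the other regimes $\mu_3\le1$.

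In (A) we have $\w I\lesssim M^kN^{-2s-1/2}$. This is $O(N^{-1/2})$ if $k\ge0$ and $O(N^{-1/8})$ if $k<0$.

In (B) we have $\w I\lesssim M^{k-4s-1/2}$ in the nonresonant case. In the resonant case,
\begin{equation}\label{res}
\w I\lesssim M^{k-4s}\max\{L_1,L_2\}^{-1/2},
\end{equation}
which is good if $k<4s$.

In (C) and regime (II) we have $\w I\lesssim M^{k-4s-1}$ if $s<0$, and $\w I\lesssim M^{d-1}$ if $s\ge0$.

In (C) and regime (III), put $L=\max\{L_1,L_2\}$. From $\tau_3=\sigma_1-\sigma_2-\xi(\xi_1+\xi_2)$ we get $\Lambda_3\lesssim MN+L$.
\begin{itemize}
\item Suppose $L\le MN$. Then $\mu_3\lesssim(N/M^2)^{5/4}$, and we use $I\lesssim M^{-2}$. If $N\sim M$, this gives $\w I\lesssim M^{d-9/4}$. If $N\gg M$, it gives
\[
\w I\lesssim M^{k-7/2}N^{5/4-2s}\lesssim M^{k-2s-9/4}+M^{k-4s-1}.
\]
\item Suppose $L>MN$. Then $\mu_3\lesssim\min\{1,L/M^3\}^{5/4}$, and we use $I\lesssim M^{-1}L^{-1/2}$. If $N\gg M$, this gives $\w I\lesssim M^{k-2s-3/2}$. If $N\sim M$, then $\nu_1\nu_2\gtrsim(L/M^2)^{3/4}$, and $\w I\lesssim M^{d-9/4}$.
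\end{itemize}
All of these are good by \eqref{ineq}.

By Lemma \ref{emb}, the good interactions are now controlled in all the required norms, except for $\E^k$ off $W$ in regime (III). For that norm, \eqref{ell} and \eqref{prod} give the bound
\[
\|u\bar u'\|_{\E^{k-2+3\theta_1}}\lesssim\|u\|_{\E^s}\|u'\|_{\E^s},
\]
because $k-2\le s$ and $k-2<2s-\frac12$.

It remains to treat the resonant case with $k=4s$ and $\theta_1=0$. The output lies in $W$. The $Y_*$ bound follows from \eqref{res}, by summing in $L_1,L_2$ and using Cauchy--Schwarz in $N_1\sim N_2\sim M^2$.

For the other norms we show a gain in $L=L_3$. By Minkowski's inequality and the $\ell^1$ sum in $X$, we may assume that the inputs have transforms $\phi_j(\xi_j)\delta(\sigma_j-\lambda_j)$ with constants $\lambda_j$. Let $B$ be the set of resonant $(\xi,\xi_2)$ with $\la{\sigma_3}\sim L$. For fixed $\xi_2$ its section has measure $O(L/M^2)$, since $|\Phi_2'|\sim M^2$. The resonant part of the convolution is $F=\phi_1\phi_21_B/(2|\xi|)$, and $d\tau=2|\xi|\,d\xi_2$ for fixed $\xi$. By Cauchy--Schwarz,
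\[
\Big(\int F\,d\tau\Big)^2\le\|\phi_1\|_2^2\int\phi_2^21_B\,d\xi_2,\qquad
\Big(\int F\,d\xi\Big)^2\lesssim M^{-3}\|\phi_1\|_2^2\int\phi_2^21_B\,d\xi .
\]
The second bound uses that, for fixed $\tau$, we have $2\xi_1=\xi-(\tau-\lambda_1+\lambda_2)/\xi$, so that $|d\xi_1/d\xi|\sim M$. Integrating in the remaining variable,
\[
\|F\|_{L^2_\xi L^1_\tau}+M\|F\|_{L^2_\tau L^1_\xi}\lesssim M^{-1}L^{1/2}\|\phi_1\|_2\|\phi_2\|_2 .
\]
The operator $J^0\partial_x$ contributes a factor $M/L$, and $\la\tau^c\sim M^{k+1}$. So this piece has $\E^k$ and $\T^c_*$ norms $\lesssim L^{-1/2}\|P_{N_1}u\|_X\|P_{N_2}u'\|_X$. By \eqref{max} and \eqref{res}, its $M''$ norm obeys the same bound with $L^{-1/4}$. These bounds are summable.\qed

\subsection{Proof of Proposition \ref{NK}}
The inputs have indices $1,2$, and the output has index $3$. Write $\xi=\xi_1+\xi_2$, $M=N_3$ and $N=\max\{N_1,N_2\}$. Here $|\Phi|=3|\xi\xi_1\xi_2|$ and $|\Phi_l'|=3|\xi_i^2-\xi_j^2|$. We prove the $Y$ bound for $G$. In regimes (I) and (II) it implies the $\E^k$ bound. In regime (III), the $\E^k$ bound follows from \eqref{onW}, \eqref{ell} and \eqref{prod}.

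\smallskip\noindent\textbf{Case 1: $N_1\ll N_2\sim M$} (or the symmetric case). By (ii),
\[
I\lesssim N^{-1}\max\{L_2,L_3\}^{-1/2},\qquad \w\lesssim N\cdot N_1^{-k'}\mu_3/\mu_2 .
\]
If $\mu_3/\mu_2\gg1$, then $\max\{L_2,L_3\}\gtrsim N^3$. So $\w I\lesssim N^{1+3/4+9/20-5/2}=N^{-3/10}$ in regime (I), and $\w I\lesssim N^{1+5/4-5/2}=N^{-1/4}$ in regime (III).

Now let $\mu_3/\mu_2\lesssim1$. If $N_1\ge2$, then $L_{\max}\gtrsim N^2N_1$. By (ii), $I\lesssim N^{-3/2}N_1^{-1}$, and so $\w I\lesssim N^{-1/2}$.

If $N_1=1$, we do not decompose $P_1v$ in modulation. We put a majorant of it in $L^2_xL^\infty_t$. Of the other two factors, we put the one with the smaller modulation in $L^\infty_xL^2_t$ using \eqref{smooth}, and the other in $L^2$. The contribution is $\lesssim\|v\|_{M'}\max\{L_2,L_3\}^{-1/2}$, times the norm of the second input. This is summable in $L_2,L_3$, even with the factor $L_2^\eps L_3^\theta$, and it is square summable in $N_2\sim M$.

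\smallskip\noindent\textbf{Case 2: $N_1\sim N_2$.} We first dispose of the weights $\mu$.

In regime (III), suppose $\mu_j\ll1$ for an input, so that $L_j\sim N^3$. By (i), $\w I\lesssim N^{5/4-k}$ if this happens for one input, and $\w I\lesssim N^{1-k}$ if it happens for both. These are good.

In regime (I), suppose $\mu_3\gg1$. Then $|\tau_3|\le|\xi|^3/10$ and $L_3\sim M^3$. Since $|\xi_1^3+\xi_2^3|\ge|\xi|^3/4$ and $|\xi_1^3+\xi_2^3|\sim MN^2$, we get $\max\{L_1,L_2\}\gtrsim MN^2$. Then $I\lesssim N^{-2}M^{-1/2}$, by (ii) if $M\ll N$ and by (i) if $M\sim N$. Hence $\w I\lesssim M^{k+19/20}N^{-2k-2}\lesssim N^{-3/10}$.

We may now assume $\w\lesssim|\xi|M^kN^{-2k}$. Let
\[
\mathcal C=\big\{|\sigma_1|+|\sigma_2|\le\tfrac12|\xi\xi_1\xi_2|\big\}.
\]
On $\mathcal C$ we have $|\sigma_3|\sim|\xi|N^2$ and $|\tau_3|\ge|\xi|^3/8$. In particular $\mu_3\sim1$ there.

Off $\mathcal C$ we may assume $L_1\gtrsim|\xi|N^2$. If $M\ll N$, then (ii) gives $\w I\lesssim M^{k+1/2}N^{-2k-2}\lesssim N^{-1/2}$. If $M\sim N$, then (iv) gives
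\[
\w I\lesssim N^{-k-3/4}(N^3/L_1)^{1/2}\max\{L_2,L_3\}^{-1/4}.
\]
This is summable in the $L_j$, even with the factor $\la{L_1/N^3}^\eps L_2^\eps L_3^\theta$. The frequencies are all comparable, so the sum over them converges too.

On $\mathcal C$, if $M\ll N$, use (ii) with $\Delta\sim|\xi|N$, together with $|\xi|\lesssim L_3/N^2$. If $M\sim N$, use (iv). This gives
\begin{equation}\label{onC}
\w I\lesssim
\begin{cases}
M^kN^{-2k-3/2},& M\ll N,\\
N^{-k-3/4}\max\{L_1,L_2\}^{-1/4},& M\sim N.
\end{cases}
\end{equation}
Both are good if $k>-\frac34$.

\smallskip\noindent\textbf{The endpoint $k=-\frac34$.} Let $H$ be the part of Case 2 that lies in $\mathcal C$, and let $G$ be the rest. Let $H^N$ be the term of $H$ with input frequencies $N_1\sim N_2\sim N$. Put $e_N=\|P_{N_1}v\|_\flat\|P_{N_2}v'\|_\flat$, so that $\sum e_N\lesssim\|v\|_\flat\|v'\|_\flat$.

On $\mathcal C$ we have $L_1,L_2\lesssim L_3\lesssim N^3$. Measuring the inputs in $\flat$ costs a factor $(L_1L_2)^{\eps/4}$ in \eqref{onC}. Therefore
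\begin{equation}\label{HY}
M^{-3/4}L^{1/2}\|(J^0H^N)_{M,L}\|_2\lesssim
\begin{cases}
M^{-3/4}L^{\eps/2}e_N,& M\ll N,\\
e_N,& M\sim N.
\end{cases}
\end{equation}
Since $\la{L/M^3}^{-\eps}\le M^{3\eps}L^{-\eps}$, this bounds $J^0H$ in $Y_*$. For $\theta\le\eps/4$, it also bounds the first term of $\|J^\theta H\|_\flat$.

Next, $|\xi|/\la{\sigma_3}\lesssim N^{-2}$ on $\mathcal C$, so
\[
\widehat{J^0H^N}\lesssim N^{-2}\,\widehat{P_{N_1}v}*\widehat{P_{N_2}v'} .
\]
Multiplying majorants in $L^4_xL^\infty_t$ gives $\|J^0H^N\|_{M'}\lesssim e_N$. Young's inequality bounds the same convolution by $N^{-1/2}e_N$ in $L^\infty_\xi L^1_\tau$. As $\la\xi^{-3/4}\in L^2$, we get $\|J^0H^N\|_{\E^k}\lesssim N^{-1/2}e_N$.

Inserting this and \eqref{HY} in \eqref{max}, each piece $(J^0H^N)_{M,L}$ has $M''$ norm $\lesssim N^{-1/4+\eps}e_N$. There are $O(\log^2N)$ pieces. Both of the last two bounds absorb the factor $\la\sigma^\theta\lesssim N^{3\theta}$.\qed

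\section{\textbf{Proof of the Main Results}}

Theorem \ref{main} is proved in Sections \ref{line}--\ref{uniqueness}. We solve the problem on the line and then correct the boundary values.

\subsection{The problem on the line}\label{line}
Extend $(u_0,v_0)$ to $z_0\in H^s(\R)\times H^k(\R)$ by a bounded linear operator, and put
\[
\Gamma(z)=D_T\N(z)+\psi(t)e^{t\Lc}\big(z_0-D_T\N(z)|_{t=0}\big).
\]
On $Z_0$ take $p_1=\|u\|_X$, $p_2=p_1+\|v\|_\flat$ and $p_3=p_1+\|v\|_{\K_0}$. Apply Lemma \ref{lin}(a) and Propositions \ref{duh} and \ref{NS}--\ref{NK}. The value at $t=0$ is controlled by $\E^s\times\E^k$. The only terms without a factor $T^\theta$ are $\partial_x|u|^2$, in $p_2$ and $p_3$, and $H$, in $p_3$. So \eqref{tri} holds. We obtain $z\in Z_0$ solving \eqref{SK} on $\R\times(-T_0,T_0)$ with $z(0)=z_0$, where $T_0=T_0(R)$.

We now recover the trace norms. Put
\[
a_0=\min\{a-\tfrac1{20},\tfrac15\},\quad c_0=\tfrac1{16},\qquad a_{j+1}=\min\{a,a_j+\tfrac18\},\quad c_{j+1}=\min\{c,c_j+\tfrac18\}.
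\]
Then $Z_0\subset\T^{a_0}\times\T^{c_0}$. Indeed, off $W$ we have $N^m\lesssim L$, and Cauchy--Schwarz bounds the $(N,L)$ pieces by $L^{a_0-\min\{a,1/2\}}$ and $L^{\eps-1/48}$. On $W$ we use \eqref{onW} for $u$ and \eqref{smooth} for $v$.

Choose $\chi_j\in C_c^\infty(-T_0,T_0)$, equal to $1$ on $[-T_0/2,T_0/2]$ and on the support of $\chi_{j+1}$. The functions $z_j=\chi_jz$ lie in $Z_0$ and satisfy
\[
(\partial_t-\Lc+1)z_{j+1}=\chi_{j+1}\N(z_j)+(\chi_{j+1}+\chi_{j+1}')z_j .
\]
Hence $|\hat z_{j+1}|$ is dominated by the transform of $A_1(J^0\N(z_j)+J^0z_j)$.

On $W$, the functions $J^0\N(z_j)$ and $J^0z_j$ are bounded in $\T^a\times\T^c_*$ in terms of $\|z_j\|_{Z_0}$. Off $W$, by \eqref{ell} and \eqref{prod}, they are bounded in $\T^{a_{j+1}}\times\T_*^{c_{j+1}}$ in terms of the $\T^{a_j}\times\T^{c_j}$ norm of $z_j$. The only conditions that need checking are
\[
a_{j+1}-1\le c_j,\qquad c_{j+1}-\tfrac23<\min\{a_j,2a_j-\tfrac12\}.
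\]
The first follows from \eqref{ineq} if $c_j=c$, and from $c_j=\frac1{16}+\frac j8$ otherwise. The second follows from \eqref{ineq} if $a_j=a$, and from $a_j\ge\frac1{10}+\frac j8$ otherwise.

After finitely many steps we obtain $(U,V)\in Z$ solving \eqref{SK} on $\R\times(-T_0/2,T_0/2)$. Its norm is bounded in terms of $R$. It depends on $z_0$ in an analytic and Lipschitz way, since each step is a bounded polynomial map.

\subsection{The compatibility conditions}\label{corner}
Let $k_j=k-3j$ and $\tilde s_j=\min\{s-2j,k_j+3\}$. Then $\tilde s_0=s$ and
\[
\tilde s_j\le\min\{\tilde s_{j-1}-2,\,k_{j-1}\},\qquad k_j\le\tilde s_{j-1}-1 .
\]
Differentiate \eqref{SK} in time and use that $H^r$ is an algebra for $r>\frac12$. By induction, near $t=0$ we have $\partial_t^jU\in C_tH^{\tilde s_j}$ whenever $\tilde s_j>\frac12$, and $\partial_t^jV\in C_tH^{k_j}$ whenever $k_j>\frac12$. At $t=0$ these derivatives restrict to $u_0^{[j]}$ and $v_0^{[j]}$ on $\Omega$.

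The three ranges of $j$ in \eqref{compat} imply $\tilde s_j>\frac12$ (here $a-1\le c$ is used), $k_j>\frac12$ and $k_j>\frac32$ respectively. So \eqref{compat} is meaningful. It says that each component of $(f,g,h)-\tr(U,V)$ vanishes at $t=0$ together with all the derivatives that have a trace there.

If $r>-\frac12$ and $r-\frac12$ is not an integer, the map
\[
w\longmapsto 1_{t>0}\,\psi(t)\Big(w-\sum_{0\le j<r-1/2}w^{(j)}(0)\frac{t^j}{j!}\Big)
\]
is bounded from $H^r(\R^+)$ to $H^r(\R)$; see \cite[Ch.~1, \S11]{LM}. Let $b$ be the image of $(f,g,h)-\tr(U,V)$ under these maps. It is defined for all data and is supported in $[0,2]$. For compatible data it equals $(f,g,h)-\tr(U,V)$ on $(0,1)$.

\subsection{Correction of the boundary values}
Let $Z^+$ be the closed subspace of those $y=(y_1,y_2)\in Z$ that vanish on $\Omega\times(-\infty,0)$. For $T\le\min\{\frac14,\frac{T_0}2\}$ define
\begin{gather*}
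F(y)=\nabla_T^6\big[\N(U+\nabla_Ty_1,V+y_2)-\N(U,V)\big],\\
\Xi(y)=D_TF(y)+\psi\,\B\big(b-\tr D_TF(y)\big).
\end{gather*}
The operator $\nabla_T$ acts as the identity on $\Omega\times(-\infty,T)$ for functions that vanish on $\Omega\times(-\infty,0)$. Therefore
\[
F(y)=\N((U,V)+y)-\N(U,V)\quad\text{on }\Omega\times(-\infty,T),
\]
and $F(y)$ vanishes there for $t<0$.

On $\Omega$, the function $\Xi(y)$ vanishes for $t\le-2T$. For $-1<t<T$ it solves the linear problem with forcing $F(y)$ and boundary values $b$. By Lemma \ref{uniq}, $\Xi$ maps $Z^+$ into itself. If $y$ is a fixed point and the data are compatible, then $(U,V)+y$ solves the IBVP on $(0,T)$.

We verify \eqref{tri} for $Q_T=\Xi-\Xi(0)$, using Lemma \ref{lin}(b) and Propositions \ref{duh} and \ref{NS}--\ref{NT}. Write
\[
n_1=\|y_1\|_{X\cap\T^a},\qquad n_2=\|y_2\|_\flat+\|y_2\|_{\T^c_*},\qquad n_3=\|y_2\|_{\K_0}+\|y_2\|_{\T^c_*}.
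\]
The term containing $\B$ is controlled by the trace norms of $D_TF(y)$.

If $a<c+1$, take $(p_1,p_2,p_3)=(n_1,n_1+n_2,n_1+n_3)$. The terms without a factor $T^\theta$ are the same as in Section \ref{line}, so \eqref{tri} holds.

If $a=c+1$, then $k<\min\{4s,s+2\}$, because the vertex $(\frac{21}2,\frac{25}2)$ is exceptional. So $\partial_x|u|^2$ gains a factor $T^\theta$. Take $(p_1,p_2,p_3)=(n_2,n_3,n_1+n_3)$. The term $H$ is again admissible. The only other term without a gain is \eqref{critical}. Since
\[
\|\nabla_Ty_1\|_{\T^{a-\theta}}\lesssim T^\theta\|y_1\|_{\T^a},
\]
its contribution to the difference is at most $C\|U\|_{\T^a}\,p_2(y-y')+C_{A,R}T^\theta p_3(y-y')$. So \eqref{tri} holds in this case too.

Lemma \ref{fix} now gives the fixed point for some $T=T(R)$, with analytic and Lipschitz dependence on the data.

\subsection{Uniqueness}\label{uniqueness}
We work in $Z_*$, where the three trace exponents lie in $(-\frac12,\frac12)$. For these exponents, multiplication by $1_{t>0}$ is bounded, and Proposition \ref{duh} needs no $\nabla_T$. For $T\le\frac14$ put
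\[
\Psi(z)=\Gamma(z)+\psi\,\B\Big(1_{t>0}\,\psi\cdot\big((f,g,h)-\tr\Gamma(z)\big)\Big).
\]
As above, $\Psi-\Psi(0)$ satisfies \eqref{tri} with $(p_1,p_2,p_3)=(n_1,n_1+n_2,n_1+n_3)$.

On $\Omega\times(0,T)$, the function $\Psi(z)$ solves the linear IBVP with data $D$ and forcing $\N(z)$. By Lemma \ref{uniq}, its restriction to this set depends only on the restriction of $z$. If $z$ solves the IBVP, it follows that $\Psi^n(z)=z$ on $\Omega\times(0,T)$ for all $n$.

Let $z,z'\in Z_*$ be two solutions. For $T$ small in terms of their norms, Lemma \ref{fix} shows that $\Psi^n(z)$ and $\Psi^n(z')$ have the same limit. Hence $z=z'$ on $\Omega\times(0,T)$. The norms are invariant under time translation, so the argument can be repeated with the same step. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{sharp}}\label{ill}
Fix $T\le\frac14$. The polynomial $\Psi-\Psi(0)$ has no linear part. So for small data its fixed point is a convergent series of homogeneous terms, with
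\begin{equation}\label{series}
\|z^{(n)}[D]\|_{Z_*}\le\big(C\|D\|_{\Hc^{s_\beta,-3/4}}\big)^n .
\end{equation}
Each $z^{(n)}=(u^{(n)},v^{(n)})$ solves a linear IBVP whose forcing is built from the earlier terms.

\smallskip\noindent\textbf{Step 1: the boundary obstruction.} Let $6s>4k+13$, with $s\ge s_\beta$ and $k\ge-\frac34$. We take $\Omega=\R^+$; on $\R^-$, reflect the test function $\varphi$ below. Choose $0\le\eta\in C_c^\infty(0,T)$ with $\eta\ne0$, and $f\in C_c^\infty(0,T)$ equal to $1$ on $\operatorname{supp}\eta$. For large $K$ let
\[
u_0=v_0=0,\qquad h=0,\qquad g(t)=K^{-2c}\eta(t)\cos(K^2t).
\]
These data are bounded in $\Hc^{s,k}$. The function $u^{(1)}$ is fixed and lies in $L^\infty_tH^6(\Omega)$. By \eqref{formula}, $|\partial_x^jv^{(1)}|\lesssim K^{2j/3-2c}$ on $\Omega$. Hence $F=u^{(1)}v^{(1)}$ satisfies
\[
F(0,t)=g(t),\qquad\|\partial_x^jF\|_{L^2\cap L^\infty(\Omega)}\lesssim K^{2j/3-2c}\quad(j\le5).
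\]
The term $u^{(2)}$ solves $iu_t+u_{xx}=\alpha F$ with zero data. In particular $\|u^{(2)}(t)\|_2\lesssim K^{-2c}$.

Choose $\chi\in C_c^\infty(0,\infty)$ with $\chi(2(T-t))=1$ for $t\in\operatorname{supp}\eta$, and put
\[
\varphi=K^{-1/2}e^{iK^2(T-t)}\Big[e^{iKx}\chi\Big(2(T-t)+\frac xK\Big)-e^{-iKx}\chi\Big(2(T-t)-\frac xK\Big)\Big].
\]
Then $\varphi(0,t)=0$ and $\|i\varphi_t+\varphi_{xx}\|_{L^2_x}\lesssim K^{-2}$. Therefore
\[
\int_0^\infty u^{(2)}\bar\varphi\,dx\Big|_{t=T}=-i\alpha\int_0^T\!\!\int_0^\infty F\bar\varphi\,dx\,dt+O(K^{-2-2c}).
\]
Integrate by parts five times against $e^{\pm iKx}$. Each step gains a factor $K^{-1/3}$. The boundary terms after the first are $O(K^{-11/6-2c})$, and the remaining integral is $O(K^{-5/3-2c})$. So the right-hand side equals
\[
-2\alpha K^{-3/2}\int_0^Tg(t)e^{-iK^2(T-t)}\,dt+O(K^{-5/3-2c}),
\]
which has size $K^{-3/2-2c}$.

On $\Omega$ we have $\varphi(x,T)=K^{-1/2}e^{iKx}\chi(x/K)$. This function is compactly supported in $\Omega$, and its $H^{-r}(\R)$ norm is $O(K^{-r})$ for every $r$. Pairing with $K^s\varphi(\cdot,T)$ is thus a uniformly bounded functional on $H^s(\Omega)$. Its value at $u^{(2)}(T)$ has size
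\[
K^{s-3/2-2c}=K^{(6s-4k-13)/6}\longrightarrow\infty .
\]

\smallskip\noindent\textbf{Step 2: obstructions inherited from the line.} Let $u_0,v_0\in C_c^\infty(\R)$, and let $\tilde z^{(n)}$ be the Picard terms of the Cauchy problem on $\R$. They are smooth in $t$ with values in the Schwartz class. Translate the data by $x_0\in\Omega$, take zero boundary data, and let $|x_0|\to\infty$.

The difference $z^{(n)}-\tilde z^{(n)}(\cdot-x_0)$ solves a linear IBVP with zero initial data. Its boundary data tend to zero in $C^1[0,T]$, and each term of its forcing contains an earlier difference. By induction, Lemma \ref{uniq} and the estimates of Section \ref{uniqueness}, the differences tend to zero in the restriction of $Z_*$ to $\Omega\times(0,T)$. So lower bounds for $\tilde z^{(n)}$, tested against a fixed function in $C_c^\infty(\R)$, carry over to $\Omega$. By approximation we may use Schwartz data and test functions.

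The obstructions on the line are known; see \cite{W,CLS,BCZ1}. We give the examples because we need their rates. Let $v_0=0$ and let $0\le\eta\in C_c^\infty(-\frac1{10},\frac1{10})$ be even and nonzero. With $\Phi$ as in Section \ref{dyadic},
\[
\mathcal F_x\tilde v^{(2)}(\xi,T)=\frac{i\gamma\xi}{2\pi}e^{iT\xi^3}\int\hat u_0(\xi+\xi_2)\overline{\hat u_0(\xi_2)}\int_0^Te^{-it\Phi}\,dt\,d\xi_2 .
\]

\emph{The case $k>s+2$.} Take $\hat u_0=\eta(\xi)+N^{-s}\eta(\xi-N)$, and integrate the formula against $N^ke^{-iT\xi^3}\eta(\xi-N)$. The time integral is $(1-e^{-iT\Phi})/(i\Phi)$, with $\Phi\sim N^3$. Its first term contributes a quantity of size $N^{k-s-2}$. The second is smaller by a factor $O(N^{-2})$, by integration by parts in $\xi$.

\emph{The case $k>4s$.} Let $\xi_\pm=(-N^2\pm N)/2$ and $\hat u_0=N^{1/2-2s}\sum_\pm\eta(N(\xi-\xi_\pm))$. Integrate against $N^{k+1}e^{-iT\xi^3}\eta(N^2(\xi-N))$. On the support $|\Phi|\le1$, so there is no cancellation. The result has size $N^{k-4s}$.

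In both cases the data are bounded in $H^s$, and the test functions are bounded in $H^{-k}$.

\emph{The case $s<0$, $\beta\ne0$.} Take $\hat u_0=N^{-s}\eta(\xi-N)$. By Galilean invariance, the contribution of $\beta|u|^2u$ to $\tilde u^{(3)}(T)$ has $H^s$ norm of size $N^{-2s}$. The formula above shows that $\mathcal F_x\tilde v^{(2)}$ is $O(N^{-1-2s})$ and is supported in $|\xi|\le1$. So the coupling term contributes only $O(N^{-1-2s})$.

\emph{The case $k<-\frac34$.} Take $u_0=0$, so that the system reduces to KdV. Bourgain \cite[\S6]{B} showed that, for such $k$, the third Picard term of KdV on $\R$ is not bounded in $L^\infty(0,T;H^k)$ by $C\|v_0\|_{H^k}^3$.

These cases and Step 1 cover the complement of $\Pc_\beta$. This proves (a).

\smallskip\noindent\textbf{Step 3: norm inflation.} Under the hypotheses of (b), we have $6s>4k+13$, $k>s+2$ or $k>4s$. Steps 1 and 2 then provide test data $D_N$ of norm at most $1$ in $\Hc^{s,k}$, and linear functionals $\ell_N$, with the following properties. The norm of $\ell_N$ is at most $1$ on $H^s\times H^k$, and at most $N^C$ on $H^{s_\beta}\times H^{-3/4}$. Moreover
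\[
|\ell_N(z^{(2)}[D_N](T))|\gtrsim N^\kappa\qquad\text{for some }\kappa>0 .
\]

Suppose that $\|z[D](T)\|_{H^s\times H^k}\le B$ for all test data of norm at most $r$. Decrease $r$ if necessary. By \eqref{series}, for real $|\lambda|\le r$ the $n$th term of
\[
\ell_N\big(z[\lambda D_N](T)\big)=\sum_n\lambda^n\ell_N\big(z^{(n)}[D_N](T)\big)
\]
is at most $N^C2^{-n}$. Truncating at some $n_0=O(\log N)$, we get a polynomial in $\lambda$ of degree $n_0$ that is bounded by $B+1$ on $[-r,r]$. By Markov's inequality, applied twice, its coefficient of $\lambda^2$ is $O((B+1)r^{-2}\log^4N)$. This contradicts the lower bound $N^\kappa$, and (b) follows.\qed

\end{document}
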